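\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,a4}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\HH}{\widehat{\mathcal{H}}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Quantum hyperbolic invariants without phase anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
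The quantum hyperbolic invariants (QHI) of a one-cusped hyperbolic $3$-manifold are known to be defined, up to $2N$-th roots of unity, over a Zariski open subset of the geometric component of its character variety. For every odd $N\geq 3$ we construct complex valued invariants $\HH_N$, with no ambiguity, of compact oriented $3$-manifolds with marked toral boundary, endowed with a weighted augmented $PSL(2,\C)$-representation. They are holomorphic, have no poles on the character variety, and equal the QHI times a root of the Chern-Simons invariant and an elementary factor. This solves the lifting problem of Baseilhac and Benedetti. The new ingredients are a matrix dilogarithm with exact tetrahedral symmetry, and a correction factor obtained from the signature defect of a connection attached to a charged triangulation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Baseilhac and Benedetti \cite{BB1,BB2,BB} associate quantum hyperbolic invariants $\Hh_N$, for odd $N\geq 3$, to $3$-manifolds with $PSL(2,\C)$-characters. For a hyperbolic manifold $M$ with one cusp, Theorem 1.1 of \cite{BB} makes them rational functions on a finite covering of the geometric component $X_0(M)$ of the augmented character variety. These functions are regular over a Zariski open subset $\Omega(M)$. They are defined up to $2N$-th roots of unity, and up to $N$-th roots of unity if $N\equiv 1$ mod $4$ or if the bulk $c$-weight vanishes. It is asked in \cite[\S 4.4]{BB} whether they lift to $\C$-valued functions on some covering space. We obtain the following.

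\smallskip
{\bf Removal of the phase anomaly:} we define state sums which are invariant as complex numbers, for all odd $N$ and all weights, and which lift the QHI.

\smallskip
{\bf General manifolds and characters:} the manifold may have any number of boundary tori and need not be hyperbolic. The representation may lie on any component, and need not lift to $SL(2,\C)$.

\smallskip
{\bf Absence of poles:} the invariants extend holomorphically across the characters at which a triangulation degenerates.

\subsection{Patterns and main results}
Let $V$ be a compact connected oriented $3$-manifold whose boundary is a non empty union of tori. We fix a {\it marking}, that is, a basis of the first homology group of each torus. An {\it augmented representation} $\rho$ is a homomorphism $\pi_1(V)\to PSL(2,\C)$ together with an equivariant map from the set of boundary components of the universal cover to $\C\mathbb{P}^1$. The values of this map are the {\it anchors} of $\rho$. A Zariski dense representation has infinitely many anchors. The dilation factors of the peripheral holonomies at the anchors define a class ${\rm hol}(\rho)\in H^1(\partial V;\C^*)$. A {\it weight} of $\rho$ is a pair
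$$(\kappa,h)\in H^1(\partial V;\C)\times H^1(V;\Z/2\Z)\quad\text{such that}\quad e^{\kappa}=(-1)^{h|_{\partial V}}\,{\rm hol}(\rho).$$
We call $(\rho,\kappa,h)$ a {\it pattern}. A pattern in the sense of \cite{BB}, with $c$-weight $(h_c,k_c)$ and $f$-weight $(h_f,k_f)$, gives one by $\kappa=k_f-\pi i k_c$ and $h=h_f+h_c$. We denote by $\langle\ ,\ \rangle$ the intersection form on $H^1(\partial V)$, with the sign convention of Theorem \ref{neumann}. We denote by $\Hh_1$ the simplicial Chern-Simons invariant of \cite{BB}, which is defined up to sixth roots of unity.

\begin{teo}\label{main}
For every odd $N=2m+1\geq 3$ and every pattern such that $\rho$ has infinitely many anchors, there is a number $\HH_N(V,\rho,\kappa,h)\in\C$ with the following properties.

\smallskip
(1) {\rm (No phase anomaly)} It equals the state sum \eqref{SS} over any ideal triangulation which is essential for $\rho$. It is invariant under conjugation of $\rho$ and under orientation preserving diffeomorphisms of marked manifolds. A change of marking multiplies it by a $6N$-th root of unity which does not depend on the pattern.

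\smallskip
(2) {\rm (Analytic families without poles)} Let $(\rho_t,\kappa_t,h)$ be a holomorphic family of patterns over a disc, such that some $\rho_t$ has infinitely many anchors. Then $t\mapsto \HH_N(V,\rho_t,\kappa_t,h)$ extends to a holomorphic function on the whole disc. Moreover, if the reduction mod $2$ of $y\in H^1(\partial V;\Z)$ extends over $V$, then
\begin{equation}\label{period}
\HH_N(V,\rho,\kappa+2\pi iNy,h)=e^{m^2\langle y,\kappa\rangle}\,\HH_N(V,\rho,\kappa,h).
\end{equation}

(3) {\rm (Relation with the QHI)} For every pattern over a one-cusped hyperbolic manifold considered in \cite{BB},
\begin{equation}\label{compare}
\HH_N^{\,2N}=u\ \Hh_1^{-2m^2}\,e^{-m(m+1)\langle k_c,\kappa\rangle}\ \Hh_N^{2N},\qquad u^6=1.
\end{equation}
Given the marking, $u$ depends only on the charged, weakly branched triangulation used to compute $\Hh_1$.
\end{teo}

For a hyperbolic manifold $M$ with $p$ cusps and a class $h$, the weights $\kappa$ define a $\Z^{2p}$-covering $\tilde X_h$ of the normalization of $X_0(M)$.

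\begin{cor}\label{cor}
(1) For any number of cusps, $\HH_N$ is a holomorphic function on the whole of $\tilde X_h$.

(2) For one cusp, the rational functions $\Hh_N^{2N}$ of \cite{BB} have poles only over the ideal points of $X_0(M)$. The factor in front of $\Hh_N^{2N}$ in \eqref{compare} extends to a nowhere vanishing holomorphic function $\Xi$ on $\tilde X_h$. On the unbranched covering $\{\xi^{2N}=\Xi\}$ of $\tilde X_h$, the holomorphic $\C$-valued function $\HH_N/\xi$ lifts $\Hh_N$.
\end{cor}

{\bf Comments:}

{\bf a)} The proof shows that the anomaly of the QHI has two sources. One is the choice of a root of the Chern-Simons invariant. The other is a framing anomaly, which we fix by means of the signature theorem. The marking is used only in this second step. It is canonical for link exteriors in homology spheres.

{\bf b)} At a point of $\Omega(M)$ with finitely many anchors, the left side of \eqref{compare} is the extension given by (2).

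{\bf c)} We do not treat even $N$, the partition functions of \cite[\S 5]{BB} for manifolds containing a link, or the representations with finitely many anchors that cannot be deformed to have infinitely many.

\subsection{Earlier work}
The later work on the QHI of cusped manifolds \cite{BB3,BBA,GY} does not remove the phase anomaly. The phases in cyclic quantum Teichm\"uller theory are discussed in \cite{I}.

The closest results are due to McPhail-Snyder. Using the $R$-matrices of \cite{MSR}, he defined unambiguous invariants of tangle and link exteriors in $S^3$, and predicted that they differ from the QHI by an $N$-th root of the Chern-Simons invariant \cite{MS1}. In \cite{MS2} he proved an exact form of the cyclic five term relation. Both papers rely on the fact that Faddeev's quantum dilogarithm at a rational parameter is a cyclic dilogarithm times a root of the exponential of the classical one \cite{GK}. We take the idea of this twist from these works, with a different exponent that suits $PSL(2,\C)$. The use of determinants to normalize the five term relation goes back to Baxter and to \cite{FK}.

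An exact five term relation does not by itself give an invariant of general $3$-manifolds. Once the tensors have tetrahedral symmetry, the relation acquires a phase which is linear in the charges. Andersen and Kashaev \cite{AK} met the same phase in the Teichm\"uller TQFT, and recorded it by an auxiliary parameter called the level; see also \cite{K}. We show that a marked manifold has a canonical level. The construction is modelled on Atiyah's canonical $2$-framing \cite{At}. We also rely on Neumann's combinatorial results \cite{N1,N2} and on the connectivity theorem of Kalelkar, Schleimer and Segerman \cite{KSS1,KSS2}.

\subsection{Plan of the paper}
Section \ref{triang} recalls the combinatorial facts that we need. The tetrahedral tensors are constructed in Section \ref{local}, and the level in Section \ref{level}. Theorem \ref{main} (1) and \eqref{period} are proved in Section \ref{invariance}, the absence of poles in Section \ref{poles}, and Theorem \ref{main} (3) and Corollary \ref{cor} in Section \ref{relation}.

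\smallskip
{\bf Notations.} We put $\zeta=e^{2\pi i/N}$, $\mu=m^2/N$ and $\nu=m(m+1)/N$, so that $\mu+\nu=m$ and $\nu-\mu=m/N$. Exponents of $\zeta$ and of operators of order $N$ are read in $\Z/N\Z$, where $2$ is invertible. Thus
\begin{equation}\label{roots}
\zeta^{1/2}=-e^{\pi i/N},\qquad e^{2\pi i\mu}=\zeta^{1/4},\qquad e^{-\pi i\nu}=\zeta^{1/8}.
\end{equation}

\section{Structured triangulations}\label{triang}

Until Section \ref{poles}, triangulations of $V$ are ideal. They have at least two tetrahedra.

\smallskip
{\bf Charges.} Order the vertices $0,1,2,3$ of an oriented tetrahedron compatibly with its orientation. The edges $01,23$ have type $0$, the edges $12,03$ have type $1$, and the edges $02,13$ have type $2$. Even reorderings permute the types cyclically. We regard a triple $v=(v_0,v_1,v_2)$ as a function $e\mapsto v_e$ on the edges. Let $J\subset\Z^3$ be the lattice of triples with sum $0$, and put
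$$\omega(u,v)=u_0v_1-u_1v_0,\qquad \beta_0=(0,1,-1),\quad\beta_1=(-1,0,1),\quad\beta_2=(1,-1,0).$$
On $J\otimes\C$ the form $\omega$ is cyclically invariant and $\omega(v,\beta_k)=v_k$. For a function $g$ on the six edges, put $\beta g=\sum_e g_e\beta_{{\rm type}(e)}$. A {\it charge} is a triple $a\in\C^3$ with sum $1$. We set
$$\hat a=a-\tfrac13(1,1,1),\qquad \vartheta=\omega(\hat a,d\hat a)=a_0\,da_1-a_1\,da_0+\tfrac13\,d(a_0-a_1).$$

On a triangulation $T$ we apply $\beta$ in each tetrahedron, and we sum $\omega$ over the tetrahedra. A {\it global charge} is a system of charges with sum $2$ around every edge. Global charges form an affine space $\Aa_T$ over $\Kk_T\otimes\C$, where $\Kk_T$ is the lattice of systems of elements of $J$ with sum $0$ around every edge.

An element $a$ of $\Aa_T$ or of $\Kk_T\otimes\C$ defines a class $\gamma(a)\in H^1(\partial V;\C)$. Its value on an essential simple normal curve is the signed sum of the values of $a$ at the corners cut off by the curve. Similarly, a system of triples mod $2$ with zero sum in each tetrahedron and around each edge defines a class $\gamma_2\in H^1(V;\Z/2\Z)$, by summation along normal loops. See \cite[\S 4.3]{BB} for these definitions and for an account of the next theorem.

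\begin{teo}[Neumann \cite{N1,N2}]\label{neumann}
(1) There is an integral global charge $c$ with $\gamma(c)=0$.

(2) The lattice $\Kk_T$ contains $\beta g$ for every integer valued function $g$ on the edges of $T$. The map $(\gamma,\gamma_2)$ identifies the quotient by these vectors with the group of pairs in $H^1(\partial V;\Z)\times H^1(V;\Z/2\Z)$ whose images in $H^1(\partial V;\Z/2\Z)$ agree.

(3) For $v,v'\in\Kk_T$ we have $\langle\gamma(v),\gamma(v')\rangle=2\,\omega(v,v')$.
\end{teo}

{\bf Logarithms.} The anchors of $\rho$ label the vertices of the lift of $T$ to the universal cover. We say that $T$ is {\it essential} for $\rho$ if the two ends of every edge have distinct labels. Each tetrahedron then has cross ratios $w=(w_0,w_1,w_2)$, with $w_{k+1}=1/(1-w_k)$, and their product around every edge is $1$.

A charge $a$ is a {\it logarithm} of $w$ if $e^{-\pi ia_k}=\epsilon_kw_k$ with $\epsilon_k=\pm1$. It determines $N$-th roots of the cross ratios,
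$$\bw_k=\epsilon_k\,e^{-\pi ia_k/N},\qquad \bw_0\bw_1\bw_2=e^{-\pi i/N}.$$
Replacing $a$ by $a+v$, $v\in J$, multiplies $\bw_k$ by $\zeta^{-v_k/2}$. A {\it global logarithm} is a global charge made of logarithms. Its weight is $(\kappa,h)=(-\pi i\gamma(a),\gamma_2(\epsilon))$, the signs being written additively.

Global logarithms exist: take $a=c-l/\pi i$, where $l=\log w+\pi if$ is a flattening \cite{N1,N2}. Two of them differ by an element of $\Kk_T$. Hence, by Theorem \ref{neumann} (2), {\it every weight of $\rho$ is realized by a global logarithm, which is unique up to adding some $\beta g$.}

\begin{teo}[Kalelkar-Schleimer-Segerman \cite{KSS1,KSS2}]\label{KSS}
If $\rho$ has infinitely many anchors, then essential triangulations exist. Any two of them are connected, through essential triangulations, by $2$-$3$ moves, V-moves and their inverses.
\end{teo}

We recall the V-move in Section \ref{invariance}.

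\smallskip
{\bf The $2$-$3$ move.} Number the five vertices $0,\dots,4$, and let $\Delta_j$ be the tetrahedron that omits $j$. The move replaces $\Delta_1,\Delta_3$ by $\Delta_0,\Delta_2,\Delta_4$, all of them positively ordered. Write $(x_j,y_j)$ for the entries $(a_0,a_1)$ of a charge on $\Delta_j$. We require that the sum be $2$ around the new edge $13$, and that it be unchanged at the other nine edges. This means
\begin{equation}\label{transit}
x_1=x_0+x_2,\quad x_3=x_2+x_4,\quad y_1=y_0+x_4,\quad y_3=x_0+y_4,\quad y_2=y_1+y_3,
\end{equation}
so that $x_0,y_0,x_4,y_4,x_2$ are free parameters. We get a surjection $\Aa_{T'}\to\Aa_T$ which preserves $\gamma$. When both triangulations are essential, it maps the global logarithms of $T'$ onto those of $T$, and it preserves their weights (these are the QH transits of \cite[\S 7]{BB}). Put
$$P=\tfrac16-\tfrac13(x_2+y_0+y_4).$$
Substituting \eqref{transit} gives
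\begin{equation}\label{dP}
\sum_{j=0,2,4}\vartheta_j-\sum_{j=1,3}\vartheta_j=\frac13\,d\Big(\sum_{j=0,2,4}(x_j-y_j)-\sum_{j=1,3}(x_j-y_j)\Big)=dP.
\end{equation}
Also $6P=\sum(a_{k+1}-a_{k+2})$, where the sum is over the three tetrahedra and $k$ is the type of the new edge in each. Hence $P$ changes sign under the reflections of the bipyramid.

\section{Local analytic configurations}\label{local}

\subsection{Face spaces}
Let $\Vv$ be the space of functions $\Z/N\Z\to\C$. Define unitary operators
$$W(p,q)f(s)=\zeta^{ps+pq/2}f(s+q),\qquad \Qq f(s)=N^{-1/2}\sum_{s'}\zeta^{-ss'-s^2/2}f(s').$$
We have $W(p,q)W(p',q')=\zeta^{(p'q-pq')/2}W(p+p',q+q')$ and $\Qq W(p,q)\Qq^{-1}=W(q-p,-p)$. Hence $\Qq^3$ is a scalar. It is a normalized Gauss sum, so it is a fourth root of unity. Put $Q=\tau\Qq$, where $\tau$ is such that $Q^3=1$. Thus $\tau^{12}=1$. The choice among the three values of $\tau$ is made in Proposition \ref{tensor}.

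To an oriented triangle $F$ we attach a space $\Vv_F$. It has a coordinate isomorphism with $\Vv$ for each positive ordering $(v_0,v_1,v_2)$ of the vertices, and passing to $(v_2,v_0,v_1)$ changes the coordinate by $Q$. A $\Z/N\Z$-valued function $g$ on the sides acts on $\Vv_F$ by
$$E_F(g)=W(g_{01}-g_{12},\,g_{02}-g_{12}),$$
which does not depend on the ordering.

Let $\bar F$ be $F$ with the opposite orientation. In the coordinates given by $(v_0,v_1,v_2)$ and $(v_0,v_2,v_1)$, pair $\Vv_F$ with $\Vv_{\bar F}$ by $(f,f')=N^{-1/2}\sum\zeta^{ss'}f(s)f'(s')$. This pairing is symmetric. It does not depend on the ordering, because $(Qf,f')=(f,Qf')$. A substitution shows that
\begin{equation}\label{cancel}
(E_F(g)f,E_{\bar F}(g)f')=(f,f').
\end{equation}
We identify $\Vv_{\bar F}$ with $\Vv_F^*$. If $E_F(g)=W(p,q)$, then $E_{\bar F}(g)=W(-p,q)$ in the dual basis. We write $\Tr$ for the contraction of tensors along glued faces by these pairings.

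\subsection{Tetrahedral tensors}
Let $\Delta$ be an oriented tetrahedron and $\Vv_{\partial\Delta}$ the tensor product of the spaces of its faces, with the boundary orientations. The group $A_4$ of rotations of $\Delta$ acts unitarily on $\Vv_{\partial\Delta}$. For a function $g$ on the edges put $K(g)=\bigotimes_FE_F(g|_F)$.

Fix a positive ordering of the vertices, and let $F_j$ be the face opposite to $j$. The ordering induces the boundary orientation on $F_0,F_2$ and the opposite one on $F_1,F_3$. Using coordinates on the former and dual coordinates on the latter, we regard tensors as functions of $(s_0,\dots,s_3)$. Define $\iota:\Vv\to\Vv_{\partial\Delta}$ by
$$\iota(\varphi)(s_0,s_1,s_2,s_3)=\delta(s_0+s_2-s_1)\,\zeta^{s_0s_3+s_3^2/2}\,\varphi(s_2-s_3).$$
Identify an edge with its indicator function. One checks by substitution, for each of the six edges, that $K(e)\iota=\iota K_k$ if $e$ has type $k$, where
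$$K_0=W(1,0),\qquad K_1=W(0,1),\qquad K_2=W(-1,-1).$$
The three operators $K(e)K(e')^{-1}$, with $e$ and $e'$ opposite, generate a group $(\Z/N\Z)^3$ whose non trivial elements have trace zero. Its fixed space has dimension $N$, so it is the image of $\iota$. In particular this image is $A_4$-invariant.

Let $\Ww$ be the Riemann surface of pairs $(w,a)$, where $a$ is a logarithm of $w$. It is a $J$-covering of $\C\setminus\{0,1\}$. Let $\LL(w,a)$ be the line formed by the tensors $\iota(\varphi)$ such that
\begin{equation}\label{rec}
(\bw_0K_0+\bw_1^{-1}K_1^{-1})\varphi=\varphi,\quad\text{that is,}\quad\varphi(n-1)=\bw_1(1-\bw_0\zeta^n)\,\varphi(n).
\end{equation}
We have $(\bw_1K_1)(\bw_0K_0)(\bw_2K_2)=-1$. Multiplying \eqref{rec} by $\bw_1K_1$ therefore gives the same equation with the indices shifted by one. So $\LL$ is an $A_4$-equivariant line bundle over $\Ww$. It also follows from \eqref{rec} that $\LL(w,a+\beta_k)=K_k^{1/2}\LL(w,a)$.

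As in \cite{BB}, put $\mathsf g(x)=\prod_{j=1}^{N-1}(1-x\zeta^{-j})^{j/N}$, and let ${\rm L}$ be the Rogers dilogarithm, normalized by ${\rm L}(1)=0$.

\begin{prop}\label{tensor}
For one value of $\tau$, there is a nowhere vanishing, holomorphic, $A_4$-invariant section $\Psi=\iota(\varphi)$ of $\LL$ with the following properties.

(1) For $0<w_0<1$ and $a_k=\frac i\pi\log w_k$, $k=0,1$, with real logarithms,
\begin{equation}\label{explicit}
\varphi(n)=\exp\Big(\frac{2i\mu}{\pi}{\rm L}(w_0)+\frac{\pi i\nu}3\big(a_0-a_1+\tfrac12\big)\Big)\frac{\mathsf g(\bw_0)}{\mathsf g(1)}\prod_{j=1}^n\frac{\bw_1^{-1}}{1-\bw_0\zeta^j}.
\end{equation}

(2) Everywhere on $\Ww$,
\begin{equation}\label{horizontal}
\frac1N\sum_nd\log\varphi(n)=\pi i\mu\,\vartheta+\frac{\pi im}{3N}\,d(a_1-a_2).
\end{equation}

(3) For an integer valued function $g$ on the edges, let $\sigma(g)$ be the sum of the products $g_eg_{e'}$ over the twelve corners of the faces. Then
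\begin{equation}\label{shift}
\Psi(w,a+\beta g)=(-1)^{m\sigma(g)}\exp\Big(-\pi i\sum_eg_e\big(\mu a_e+\tfrac\nu3\big)\Big)K(g/2)\,\Psi(w,a).
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{horizontal} defines a flat connection on $\LL$. The section \eqref{explicit} is horizontal. This follows from $a_0\,da_1-a_1\,da_0=2\pi^{-2}d{\rm L}$ and from
\begin{equation}\label{product}
\prod_{n=0}^{N-1}\prod_{j=1}^n\frac{\bw_1^{-1}}{1-\bw_0\zeta^j}=w_1^{-m}\,\mathsf g(\bw_0)^{-N}.
\end{equation}

{\it Step 1: the connection is $A_4$-invariant.} Since $\vartheta$ is invariant, we may omit it from \eqref{horizontal}. The local solutions of the remaining equation can be normalized by $|\prod_n\varphi(n)|=|w_2/w_1|^{m/3}$. Their norm $\|\varphi\|$ then depends only on $w$, because $K_k^{1/2}$ permutes the numbers $|\varphi(n)|$. We claim that
$$\|\varphi\|\asymp\max_k|w_k|^{m/3N}\qquad\text{on }\C\setminus\{0,1\}.$$
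If $w_0\to0$ or $w_0\to\infty$, the ratios $|\varphi(n-1)/\varphi(n)|$ tend to $1$, and the claim follows. If $w_0\to1$, we may assume that $\bw_0\to1$. Then $|\varphi(n)|\asymp|\varphi(0)||w_1|^{-n/N}$ for $0\leq n<N$, and $|w_2|\asymp|w_1|^{-1}$. So $\|\varphi\|\asymp|\varphi(0)|\asymp|w_1|^{m/3N}$, as claimed.

A rotation sends a normalized local solution to $r$ times another one, where $r$ is holomorphic. By the claim, $\log|r|$ is a bounded harmonic function on $\C\setminus\{0,1\}$. So it is constant, and $r$ is locally constant.

{\it Step 2: the action of $J$.} Lift the translation by $\beta_k$ to $\LL$ by the map
$$U_k=e^{-\pi i(\mu a_k+\nu/3)}K_k^{1/2}.$$
These maps preserve the connection, since the translation changes $\vartheta$ by $-da_k$. We have $K_{k+1}^{1/2}K_k^{1/2}=\zeta^{1/8}K_{k+2}^{-1/2}=\zeta^{1/4}K_k^{1/2}K_{k+1}^{1/2}$. With \eqref{roots}, this shows that the $U_k$ commute and that $U_2U_1U_0=1$. So they define an action of $J$, and $\LL/J$ is an $A_4$-equivariant flat line bundle over $\C\setminus\{0,1\}$.

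{\it Step 3: this bundle has no monodromy.} Continue \eqref{explicit} around $w_0=0$. As $w_0\to0$ we have $a_1\to0$ and $\varphi(n)\sim C\,e^{\pi i\nu a_0/3}$, with $C$ independent of $n$. One turn replaces $a$ by $a+2\beta_1$, and multiplies this leading term by $e^{-2\pi i\nu/3}$. The map $U_1^2$ has the same effect on the leading term. So the monodromy at $0$ is trivial. By symmetry it is trivial at $1$ and $\infty$.

Thus \eqref{explicit} extends to a unique $J$-invariant horizontal section $\Psi$. This gives \eqref{shift} when $g$ is one edge. The general case follows by induction. Indeed, adding an edge $e$ to $g$ produces the extra factor $(e^{-\pi i\mu}\zeta^{1/8})^{(\beta g)_e}=(-1)^{m(\beta g)_e}$, and $(\beta g)_e\equiv\sigma(g+e)-\sigma(g)$ mod $2$.

{\it Step 4: the choice of $\tau$.} The $J$-invariant horizontal sections form a line. So $A_4$ acts on $\Psi$ by a character, which is determined by its value on a $3$-cycle and takes values in the cube roots of unity. The coordinates of $\Psi$ do not involve $\tau$. A $3$-cycle acts by $Q^{\pm1}$ on the face that it preserves, and by powers of $Q$ with total exponent $0$ mod $3$ on the other three. Hence multiplying $\tau$ by a cube root of unity multiplies the character by this root or its inverse. Exactly one value of $\tau$ makes it trivial.
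\end{proof}

So $\Psi(w,a)$ is attached to an oriented tetrahedron, with no ordering of its vertices.

\begin{lem}\label{det}
Regard $\Psi$ as an operator from the two faces containing an edge of type $k$ to the other two. It is invertible, and
$$N^{-2}\,d\log\det\Psi=\pi i\mu\,\vartheta+\frac{\pi im}{3N}\,d(a_{k+1}-a_{k+2}).$$
\end{lem}

\begin{proof}
By symmetry we may take the edge $01$. The operator is then the multiplication by $\varphi(s_2-s_3)$, followed by the constant invertible operator $\iota(1)$. Apply \eqref{horizontal}.
\end{proof}

\subsection{The five term relation}

\begin{prop}\label{pentagon}
For five distinct points of $\C\mathbb{P}^1$ and logarithms satisfying \eqref{transit},
$$\Tr(\Psi_0\otimes\Psi_2\otimes\Psi_4)=e^{\pi i\nu P}\,\Tr(\Psi_1\otimes\Psi_3),$$
where $\Psi_j=\iota(\varphi_j)$ is the tensor of $\Delta_j$.
\end{prop}

\begin{proof}
{\it The two contractions are proportional.} Let $p,q,r$ and $p',q',r'$ be the variables of the faces $012,023,034$ and $014,124,234$. Put $A=q'-q+p$ and $B=p'-p$. The two contractions equal $\delta(p'+q'+r'-r)\,\zeta^{qr'+pq'+(p^2+q^2)/2}$ times, respectively,
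$$G(A,B)=\sum_n\zeta^{n(n+A)}\varphi_4(n)\,\varphi_2(B-n)\,\varphi_0(n+A)\qquad\text{and}\qquad\varphi_1(A+B)\,\varphi_3(B).$$
Let $\bx_j,\by_j$ be the roots $\bw_0,\bw_1$ of $\Delta_j$. They satisfy the multiplicative form of \eqref{transit}. Let $G_{\pm}$ be the sum $G$ with an extra factor $\zeta^{\pm n}$. Omitting the argument $(A,B)$, we get from \eqref{rec}
$$G(A-1,B)=\by_0(G_--\bx_0\zeta^AG),\qquad G(A,B-1)=\by_2(G-\bx_2\zeta^BG_-).$$
Computing $G_+(A,B-1)$ directly, and also after replacing $n$ by $n-1$, we find
$$\by_2(G_+-\bx_2\zeta^BG)=\zeta^{-A}\by_0\by_4\big(G_--(\bx_4+\bx_0\zeta^A)G+\bx_0\bx_4\zeta^AG_+\big).$$
Since $\by_2=\bx_0\bx_4\by_0\by_4$, this says that $G_-=(\bx_4+\bx_0\zeta^A-\bx_0\bx_2\bx_4\zeta^{A+B})G$. Therefore
\begin{align*}
G(A-1,B)&=\by_1(1-\bx_1\zeta^{A+B})\,G,\\
G(A,B-1)&=\by_1\by_3(1-\bx_1\zeta^{A+B})(1-\bx_3\zeta^B)\,G.
\end{align*}
These are the recursions of $\varphi_1(A+B)\varphi_3(B)$. So the first contraction is $C$ times the second, for some scalar $C$.

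{\it The function $Ce^{-\pi i\nu P}$ is constant.} As operators from $(p,q,r)$ to $(p',q',r')$, both contractions are products of the operators of Lemma \ref{det} with $k=2$, each tensored with the identity of $\Vv$. Taking determinants and using \eqref{dP}, we get $C\neq0$ and $d\log C=\pi i(\mu+m/N)\,dP=\pi i\nu\,dP$.

The parameter space is a $\Z^5$-covering of the connected space of five distinct points up to M\"obius transformations. Its deck group is generated by the vectors $\beta e$ for $e=04,34,01,23,12$. In the coordinates $(x_0,y_0,x_4,y_4,x_2)$ they are
$$(0,0,0,0,-1),\quad(0,1,0,0,0),\quad(0,0,0,1,0),\quad(-1,0,0,1,0),\quad(0,1,-1,0,0).$$
Suppose that $e$ lies in $d$ tetrahedra before the move and in $d'$ after it. By \eqref{shift} and \eqref{cancel}, the translation by $\beta e$ multiplies $C$ by $e^{-\pi i\nu(d'-d)/3}$. It also adds $-(d'-d)/3$ to $P$. So $Ce^{-\pi i\nu P}$ is invariant under the deck group, and hence constant.

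{\it The constant is $1$.} Let the cross ratios $w_0$ of $\Delta_0$ and $\Delta_4$ tend to $1$ from below. Then all five cross ratios $w_0$ do so, and the logarithms of Proposition \ref{tensor} (1) satisfy \eqref{transit}. By \eqref{explicit},
$$\varphi_j(n)=e^{\pi i\nu(x_j-y_j+1/2)/3}\,(\delta(n)+o(1)).$$
Taking $A=B=0$ gives $C\sim e^{\pi i\nu(1/2-x_2-y_0-y_4)/3}=e^{\pi i\nu P}$.
\end{proof}

\section{The level of a charged triangulation}\label{level}

The phase in Proposition \ref{pentagon} will be compensated by the following function.

\begin{prop}\label{ell}
To every triangulation $T$ of the marked manifold $V$ one can associate an affine function $\ell_T:\Aa_T\to\C$, invariantly under orientation preserving diffeomorphisms of marked manifolds, so that:
\begin{itemize}
\item[(L1)] $\ell_T(a')-\ell_T(a)=\omega(\hat a,\hat a')-\frac12\langle\gamma(a),\gamma(a')\rangle$ for all $a,a'\in\Aa_T$;
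\item[(L2)] $\ell_{T'}(a')=\ell_T(a)+P$ if $T\to T'$ is a $2$-$3$ move and $a$ is the image of $a'$;
\item[(L3)] $\ell_T(c)\in\frac16\Z$ if $c$ is integral.
\end{itemize}
\end{prop}

\subsection{The signature defect}
Let $X$ be a closed oriented $3$-manifold and $\nabla$ a linear connection on $TX$. Choose a compact oriented $4$-manifold $Z$ with boundary $X$. Choose a connection on $TZ$, with curvature $F$, which near $X$ is the product extension of $\nabla$. Put
$$\cs(X,\nabla)=-\frac1{8\pi^2}\int_Z\tr(F\wedge F)-3\,{\rm sign}(Z).$$
By the signature theorem and Novikov additivity, this real number does not depend on the choices. Along a path of connections,
\begin{equation}\label{variation}
\frac d{dt}\cs(X,\nabla)=-\frac1{4\pi^2}\int_X\tr(\dot\nabla\wedge F_\nabla).
\end{equation}
We use two consequences of \eqref{variation}. First, $\cs$ is constant along a path of connections which vary only where they are flat. Second, suppose that a ball $B\subset X$ is replaced by a ball with connection $B'$, having the same germ along the boundary. Then $\cs$ changes by a number $D(B,B')$ which depends only on the two balls with their connections, and changes sign with their orientations. To see this, identify $B'$ with $B$ relative to the boundary and integrate \eqref{variation}.

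\subsection{The connection of a real charge}
Let $\Pi$ be a tetrahedron whose vertices and edges have been truncated. It is bounded by four {\it face hexagons}, four {\it vertex hexagons} and six {\it edge squares}. Fix once and for all an $S_4$-invariant metric on $\Pi$ which is a product near each of them and makes the squares flat unit squares. On the square of an edge $e$, use coordinates $(s,z)$ with $z$ running along $e$. Let $R$ be the infinitesimal rotation about $\partial_z$ which sends $\partial_s$ to the outward normal. Fix a function $\chi(s)=\chi(1-s)$ with integral $1$, vanishing near $0$ and $1$.

For a real charge $a$, choose a metric connection $\nabla^a$ on $T\Pi$ which is a product near the boundary and satisfies the following conditions.
\begin{itemize}
\item On the face hexagons it is the Levi-Civita connection.
\item On the square of $e$ it is the Levi-Civita connection plus $\pi a_e\chi(s)\,ds\,R$.
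\item On the vertex hexagons it is flat and preserves the normal vector.
\end{itemize}
The third condition is compatible with the first two by the Gauss-Bonnet formula. Indeed, a vertex hexagon has six right angles, and its sides have total geodesic curvature $-\pi(a_0+a_1+a_2)=-\pi$. The conditions are affine in the pair $(a,\nabla^a)$. So we can choose $\nabla^a$ affine in $a$ and, by averaging, $S_4$-equivariant. Define a $1$-form on the plane of real charges by
$$\Theta(v)=-\frac1{4\pi^2}\int_\Pi\tr(\partial_v\nabla^a\wedge F_{\nabla^a}).$$

\begin{lem}\label{theta}
There are a sign $\varepsilon$ and a function $\phi$ such that $2\varepsilon\Theta=\vartheta+d\phi$. The function $\phi$ is invariant under even permutations of the vertices and changes sign under odd ones.
\end{lem}

\begin{proof}
By Stokes' formula,
$$d\Theta(u,v)=-\frac1{4\pi^2}\int_{\partial\Pi}\tr(\partial_u\nabla^a\wedge\partial_v\nabla^a).$$
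The integrand vanishes on the face hexagons and on the squares. On a vertex hexagon, $\partial_u\nabla^a$ is an exact form $dr_u$ times the unit infinitesimal rotation, whose square has trace $-2$. The function $r_u$ is constant on three alternate sides, and it increases by $\pi u_k$ along the other three, with the same profile $\chi$ for all $u$. So $(r_u,r_v)$ maps the boundary of the hexagon to the triangle with edge vectors $\pi(u_k,v_k)$, whose area is $\frac{\pi^2}2|\omega(u,v)|$. The four hexagons contribute equally. Hence $d\Theta=\varepsilon\,\omega$ for a universal sign $\varepsilon$.

Since $d\vartheta=2\omega$, the form $2\varepsilon\Theta-\vartheta$ is closed. A permutation multiplies it by its signature. Take for $\phi$ the primitive that vanishes at $\hat a=0$.
\end{proof}

Now let $a$ be a real global charge on $T$ with $\gamma(a)=0$. We build a closed manifold $X_T$ in three steps. Glue copies of $\Pi$ along their face hexagons according to $T$. Attach a $2$-handle $D^2\times[0,1]$ along the annulus of squares of each edge; this gives $V$. Finally attach a collar $\partial V\times[0,1]$ and solid tori $D^2\times S^1$, whose two factors represent the marking. Each solid torus carries a fixed product metric, with $D^2$ rotationally symmetric and cylindrical near its boundary.

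Let $Y$ be the union of the $2$-handles and the collar. It carries the plane field tangent to the discs $D^2\times\{z\}$ and to the tori $\partial V\times\{z\}$. Call a connection on $TX_T$ {\it admissible} for $a$ if:
\begin{itemize}
\item on each copy of $\Pi$ it is the connection of the corresponding charge;
\item on the solid tori it is the Levi-Civita connection;
\item on $Y$ it is flat, and preserves the plane field and some metric extending the given ones.
\end{itemize}

Admissible connections exist. The boundary circle of the disc of a $2$-handle has total geodesic curvature $2\pi$, because the edge sum is $2$. So the connection extends flatly over the $2$-handles. We get a flat metric connection on $T\partial V$, for which an essential simple curve has total geodesic curvature $\pm\pi\gamma(a)=0$. The same holds on the boundary of the solid tori. So the two connections differ by an exact $1$-form, and they extend flatly over the collar.

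The set of admissible connections is connected. For a given metric it is an affine space, and a deformation of the metric is realized by gauge transformations on $Y$. An isotopy of the attaching maps of the solid tori is absorbed in the collar. Hence all admissible connections have the same signature defect, which we denote by $\cs_T(a)$.

\subsection{Proof of Proposition \ref{ell}}
For real $a$ with $\gamma(a)=0$, set
$$\ell^0_T(a)=2\varepsilon\cs_T(a)-\sum_j\phi(a^j),$$
where $a^j$ is the charge of the $j$-th tetrahedron. By \eqref{variation} and Lemma \ref{theta}, $d\ell_T^0=\sum_j\vartheta_j$. Integrating along a segment gives $\ell^0_T(a')-\ell^0_T(a)=\omega(\hat a,\hat a')$. Choose one such charge $c$, and extend $\ell^0_T$ to $\Aa_T$ by $\ell^0_T(a)=\ell^0_T(c)+\omega(\hat c,\hat a)$. By Theorem \ref{neumann} (3), this does not depend on $c$ and satisfies (L1).

Consider (L2). By (L1) and \eqref{dP}, the two sides have the same differential. So we may assume that $a'$ is real and $\gamma(a')=0$. Let $B$ be the union of the two copies of $\Pi$ involved in the move. Let $B'$ be the union of the three copies of $\Pi$ and of the $2$-handle of the new edge. Both balls are bounded by six face hexagons, nine rectangles and five discs, in the same arrangement. The hexagons carry the same metrics and connections. Corresponding rectangles have the same total rotation, by \eqref{transit}, and the connections are flat on the discs.

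We can therefore thicken $B$ and $B'$ by flat collars, first along the rectangles and then along the discs, so that they have the same germ along the boundary. The collars of $B$ can be taken in $Y$. Replacing the thickened $B$ by the thickened $B'$ turns an admissible connection for $a$ into one for $a'$. So $\cs_{T'}(a')-\cs_T(a)=D(B,B')$.

The number $D(B,B')$ does not depend on the flat collars, by the same connectedness argument as above. It is a function on the whole affine space of real solutions of \eqref{transit}. Its differential is $\sum_{0,2,4}\Theta_j-\sum_{1,3}\Theta_j$. It changes sign under the reflection that exchanges the two apexes, because our models are $S_4$-equivariant. By Lemma \ref{theta} and \eqref{dP}, the function
$$2\varepsilon D(B,B')-\sum_{j=0,2,4}\phi(a^j)+\sum_{j=1,3}\phi(a^j)-P$$
is both constant and odd. So it vanishes, and $\ell^0$ satisfies (L2).

Finally, by (L1) and Theorem \ref{neumann} (1), the values of $\ell_T^0$ at integral charges are all congruent mod $\frac13\Z$. Also $P\in\frac16\Z$ for integral charges. Any two triangulations of $V$ are connected by $2$-$3$ moves and their inverses \cite{Ma,Am}. So there is a unique $\delta\in[0,\frac16)$, depending only on the marked manifold, such that $\ell_T=\ell_T^0-\delta$ satisfies (L3) for all $T$. \qed

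\smallskip
We expect that $\delta=0$, but we have not proved it and do not use it. The subtraction of $\delta$ serves only to show that the constants of modulus one in Theorem \ref{main} (1) and (3) are roots of unity.

\section{State sum invariance}\label{invariance}

Let $T$ be essential for $\rho$, and let $a$ be a global logarithm of weight $(\kappa,h)$. Define
\begin{equation}\label{SS}
\HH_N(T,w,a)=e^{-\pi i\nu\,\ell_T(a)}\ \Tr\bigotimes_j\Psi(w^j,a^j).
\end{equation}

\begin{lem}\label{gauge}
The number \eqref{SS} depends only on $T$ and on the pattern.
\end{lem}

\begin{proof}
We have to replace $a$ by $a+\beta g$, where $g$ is an integer valued function on the edges of $T$. Apply \eqref{shift} in every tetrahedron. The operators cancel along the faces by \eqref{cancel}. The signs cancel because each corner of a face is counted twice. So, if $d_e$ is the degree of $e$, the contraction is multiplied by $\exp(-\pi i\sum_eg_e(2\mu+\nu d_e/3))$. By (L1), the level increases by $\omega(\hat a,\beta g)=\sum_eg_e(2-d_e/3)$. The total factor is $\exp(-2\pi i(\mu+\nu)\sum_eg_e)=1$.
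\end{proof}

{\bf Proof of Theorem \ref{main} (1).} By Proposition \ref{pentagon} and (L2), the state sum is invariant under $2$-$3$ moves between essential triangulations. By Theorem \ref{KSS}, it remains to treat the V-move.

This move replaces a tetrahedron $[q123]$ by three tetrahedra with the same vertices, doubling two opposite edges. Some other tetrahedron of $T$ is adjacent to it. We name the vertices so that this neighbour is $[p123]$ and the doubled edges are $13$ and $q2$. The V-move is then the composition of four moves in the bipyramid $[p123]\cup[q123]$ (cf. \cite[Proposition 1.2.8]{Ma}):
\begin{itemize}
\item[(i)] a $2$-$3$ move, creating the edge $pq$;
\item[(ii)] a $2$-$3$ move on the face $pq2$, creating a second edge from $1$ to $3$;
\item[(iii)] a $2$-$3$ move on the face spanned by $p$ and this edge, creating a second edge from $q$ to $2$;
\item[(iv)] a $3$-$2$ move, removing $pq$.
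\end{itemize}
Let $a'$ be a global logarithm after the move. Going backwards through (iv)--(i) gives a global logarithm $a$ on $T$ with the same weight. Let $P_V$ be the signed sum of the four functions $P$. By \eqref{dP}, $dP_V$ is the sum of the forms $\vartheta$ of the four final tetrahedra minus that of the two initial ones. So $P_V$ depends only on the restriction of $a'$ to the bipyramid. By (L2), which does not require essential triangulations, $\ell_{T'}(a')=\ell_T(a)+P_V$.

If $p$ and $q$ have distinct labels, Proposition \ref{pentagon} shows that the tensor of the bipyramid is multiplied by $e^{\pi i\nu P_V}$. This identity involves only the initial and final tetrahedra, and none of them contains both $p$ and $q$. By moving the label of $p$ in the bipyramid, we see that it holds also when the two labels coincide. So \eqref{SS} is invariant under V-moves, and it defines $\HH_N(V,\rho,\kappa,h)$.

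The invariance under conjugation and diffeomorphisms is clear from the construction. By (L1)--(L3), the levels of two markings differ by a constant in $\frac16\Z$. As $m(m+1)$ is even, the invariants differ by a $6N$-th root of unity. \qed

\smallskip
{\bf Proof of \eqref{period}.} Take $v\in\Kk_T$ with $\gamma(v)=-y$. Then $a+2Nv$ has weight $(\kappa+2\pi iNy,h)$. Write $v=\beta g$ separately in each tetrahedron, and let $|g|$ be the sum of all the coefficients. Let $c$ be as in Theorem \ref{neumann} (1). By \eqref{shift}, the contraction is multiplied by
$$\exp\big(-2\pi i\,m^2\,\omega(a-c,v)\big)\,\exp\big(-2\pi i\,m(m+1)|g|/3\big).$$
The level increases by $2N\omega(\hat c,v)$, and $\omega(\hat c,v)\equiv-|g|/3$ mod $\Z$. This cancels the second factor. The first one is $e^{m^2\langle y,\kappa\rangle}$ by Theorem \ref{neumann} (3). \qed

\section{Absence of poles}\label{poles}

We now allow triangulations with interior vertices, labelled equivariantly by points of $\C\mathbb{P}^1$, and logarithms whose edge sums are arbitrary even integers. The contraction of the tensors $\Psi$ still makes sense. We use the following version of the bubble move of \cite{BB1}.

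\begin{lem}\label{bubble}
Glue two oppositely oriented tetrahedra with the same four distinct labels along their three faces at one vertex. Let $e_0$ be a side of the remaining face. Give them logarithms whose sum is $2$ on $e_0$ and on the opposite edge, and $0$ on the other four edges. Then the contraction is $\lambda$ times the identity of the space of the remaining face, where $\lambda\neq0$ and $d\log\lambda=\pi i\nu(\vartheta+\vartheta')$. Here $\vartheta$ and $\vartheta'$ are the forms of the two tetrahedra.
\end{lem}

Such logarithms exist: if $e_0$ has type $0$, take any $a$ on the first tetrahedron and $(2-a_0,-a_2,-a_1)$ on the second.

\begin{proof}
First glue only the two faces that contain the edge opposite to $e_0$. Call this edge $pq$, and let $e_0=13$. The moves (i) and (ii) above turn the bipyramid $[p123]\cup[q123]$ into the same bipyramid with our pair of tetrahedra attached along the faces $p13$ and $q13$.

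Choose a generic label for the vertex $2$. Choose logarithms on the bipyramid so that the sum is $2$ around the interior edge from $1$ to $3$. Undoing the two moves gives back the same logarithms on $[p123]$ and $[q123]$, because the pair contributes $0$ to the edges $p1,p3,q1,q3$. By Proposition \ref{pentagon} and \eqref{dP}, attaching the pair multiplies the tensor of the bipyramid by a non zero scalar with the stated logarithmic differential. By Lemma \ref{det}, this tensor has full rank with respect to the two faces $p13$ and $q13$. So the pair acts as this scalar times the identity. Gluing the third face takes a partial trace, which multiplies the scalar by $N$.
\end{proof}

{\bf Proof of Theorem \ref{main} (2).} All but countably many $\rho_t$ have infinitely many anchors. Choose a triangulation $T$ which is essential for one of them. It is essential outside a discrete subset of the disc, and there \eqref{SS} is holomorphic in $t$. We show that it extends across a point of this subset, say $t=0$. The extension has the right value if $\rho_0$ has infinitely many anchors, as one sees by using a triangulation which is essential for $\rho_0$.

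{\it We may assume that $\rho_0$ has two distinct anchors.} Otherwise, conjugate the family so that one anchor is identically $0$. Let $k\geq1$ be the least order of vanishing of the anchors at $t=0$. The upper right entry of every matrix of $\rho_t$ is $O(t^k)$, since the image of $0$ is an anchor. So conjugation by $z\mapsto t^{-k}z$ gives a holomorphic family with two distinct anchors at $t=0$. The cross ratios are unchanged.

Call an edge {\it good} if the labels of its ends are distinct at $t=0$, and {\it bad} otherwise. Then $T$ has a good edge. We remove the bad edges by $2$-$3$ moves, $3$-$2$ moves and {\it bubble moves}. A bubble move inserts the pair of Lemma \ref{bubble} along a face, and we always take $e_0$ good. So the sum around every bad edge stays equal to $2$. New vertices get generic constant labels, extended equivariantly. An edge which joins a new vertex to a different vertex of the triangulation is then good.

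\smallskip
{\it Step 1.} If some tetrahedron has no good edge, there is such a tetrahedron adjacent to one that has a good edge. The $2$-$3$ move on their common face creates a good edge, which lies in the three new tetrahedra. Repeating this, we arrange that every tetrahedron has a good edge. Call the edges and faces of the resulting triangulation {\it old}.

{\it Step 2.} Cone every tetrahedron from a new vertex, by a bubble move followed by a $2$-$3$ move. Do the same in each of the resulting tetrahedra. The two tetrahedra adjacent to an old face now have distinct new vertices as apexes. Perform the $2$-$3$ move on every old face. All the edges created in this step are good, and exactly one of the six edges of each tetrahedron is old.

{\it Step 3.} Let $e$ be a bad edge. The tetrahedra around it are distinct, and their other edges are good. Perform a bubble move on a face containing $e$, with new vertex $v$. Then perform $2$-$3$ moves on the successive faces around $e$, joining $v$ to the successive vertices of the link, until $e$ has degree $3$. Remove $e$ by a $3$-$2$ move. This creates only good edges, and does not affect the tetrahedra around the other bad edges.

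\smallskip
We end with a triangulation $T^*$ all of whose edges are good. All the intermediate triangulations are essential for small $t\neq0$. Transport a global logarithm $a$ through the moves at one such value of $t$, and continue all the logarithms analytically. By Proposition \ref{pentagon}, \eqref{dP}, Lemma \ref{bubble} and (L1),
$$\HH_N=e^{-\pi i\nu\Lambda}\,\Tr\bigotimes_{T^*}\Psi,\qquad d\Lambda=\sum_{T^*}\vartheta-\tfrac12\langle\gamma(a),d\gamma(a)\rangle.$$
The cross ratios of $T^*$ are holomorphic and avoid $0,1,\infty$ near $t=0$. So their logarithms are holomorphic at $t=0$, and so is $\gamma(a)=-\kappa_t/\pi i$. Hence both factors extend holomorphically. \qed

\section{Relation with the QHI and Chern-Simons theory}\label{relation}

We recall the state sums of \cite[\S 3]{BB}. They use a weakly branched triangulation, an integral global charge $c$ and a flattening $f$. Every pre-branching has a compatible weak branching in which all tetrahedra are positive, and $\Hh_N$ does not depend on this choice \cite[\S 7]{BB}. We use such a weak branching.

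The global logarithm $a=c-f-(\log w)/\pi i$ has weight $(k_f-\pi ik_c,\,h_f+h_c)$, and its roots $\bw_k$ are those of \cite{BB}. In our notation the tetrahedral tensors of \cite{BB} are
$$\Rr_1=e^{-2i{\rm L}(w_0)/\pi}\,w_0^{f_1}w_1^{-f_0},\qquad \Rr_N=(\bw_0^{-c_1}\bw_1^{c_0})^m\,\frac{\mathsf g(\bw_0)}{\mathsf g(1)}\ \iota\Big(n\mapsto\prod_{j=1}^n\frac{\bw_1^{-1}}{1-\bw_0\zeta^j}\Big).$$
The invariant $\Hh_1$ is the product of the scalars $\Rr_1$. The invariant $\Hh_N$ is a fourth root of unity times the contraction of the tensors $\Rr_N$. In this contraction, a face whose two vertex orderings differ by $(012)^r$ carries the $r$-th power of the face tensor, which is our operator $\Qq$. Our contraction uses $Q^r=\tau^r\Qq^r$ instead.

\smallskip
{\bf Proof of Theorem \ref{main} (3).} Both $\Psi$ and $\Rr_N$ lie in the line $\LL(w,a)$, so $\Psi=\eta\,\Rr_N$ for a scalar $\eta$. We find $\eta^N$ by comparing the products of the $N$ values of the two functions of $n$. By continuity we may assume that $w_0$ is not real.

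The logarithm $a$ is obtained from the principal one, which continues that of \eqref{explicit}, by adding $(c_1-f_1)\beta_0-(c_0-f_0)\beta_1$. The operators $W(p,q)$ preserve the product of the values of a function. So \eqref{explicit}, \eqref{shift} and \eqref{product} give
$$\eta^N=\pm\,\Rr_1^{-m^2}\,(w_0^{c_1}w_1^{-c_0})^{m(m+1)}\exp\Big(\frac{\pi i\,m(m+1)}3\big(a_0-a_1+\tfrac12\big)\Big).$$
Now $m(m+1)$ is even, $w_k=\pm e^{-\pi ia_k}$, and
$$c_0a_1-c_1a_0=\omega(\hat c,\hat a)+\tfrac13(a_1-a_0)+\tfrac13(c_0-c_1).$$
Therefore
$$\eta^{2N}=\Rr_1^{-2m^2}\exp\Big(2\pi i\,m(m+1)\big(\omega(\hat c,\hat a)+\tfrac13(c_0-c_1)+\tfrac16\big)\Big).$$
Take the product over the tetrahedra and multiply by $e^{-2\pi i\,m(m+1)\ell_T(a)}$. By (L1),
$$\omega(\hat c,\hat a)-\ell_T(a)=-\frac1{2\pi i}\langle k_c,\kappa\rangle-\ell_T(c).$$
This gives \eqref{compare}. The remaining constants come from $\tau$, from the fourth root of unity, and from the numbers $\frac13(c_0-c_1)+\frac16$ and $\ell_T(c)$, which lie in $\frac16\Z$ by (L3). Their product is a sixth root of unity which does not depend on $w$ or $f$. \qed

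\smallskip
{\bf Proof of Corollary \ref{cor}.} On a non empty Zariski open subset $U$ of $X_0(M)$, a point determines a Zariski dense augmented representation up to conjugation, and this representation can be chosen locally holomorphically. By \eqref{SS}, $\HH_N$ is holomorphic over $U$.

Consider a germ of holomorphic disc in $\tilde X_h$ whose generic point lies over $U$. Since the character variety is a quotient by a reductive group, this germ lifts, after a finite base change, to a holomorphic family of representations. The anchors extend over the centre because $\C\mathbb{P}^1$ is compact. By Theorem \ref{main} (2), $\HH_N$ is bounded on the disc. Applying this to transverse discs, we see that $\HH_N$ extends across the generic points of the divisors in the complement of $U$. It extends everywhere because $\tilde X_h$ is normal. This proves (1).

For (2), fix one of the charged, weakly branched triangulations used in \cite{BB}. Then $\Hh_1^2$ is a function of the pattern, since adding $\beta e$ to $f$ multiplies $\Hh_1$ by $\pm\prod w=\pm1$, the product being taken around $e$. The formula for $\Rr_1$ and Theorem \ref{neumann} (3) give
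$$d\log\Hh_1=-\frac1{2\pi i}\langle k_f,dk_f\rangle,$$
as in \cite[\S 4.4]{BB}. This form is holomorphic on $\tilde X_h$. So $\Xi$ extends to $\tilde X_h$ with no zeros or poles. By \eqref{compare}, $\Hh_N^{2N}=\HH_N^{\,2N}/\Xi$ is holomorphic on $\tilde X_h$, and $\HH_N/\xi$ is one of its $2N$-th roots. \qed

\begin{thebibliography}{KSS2}

\bibitem[Am]{Am} G. Amendola, {\it A calculus for ideal triangulations of three-manifolds with embedded arcs}, Math. Nachr. 278 (2005), 975--994.

\bibitem[AK]{AK} J. E. Andersen, R. Kashaev, {\it A TQFT from quantum Teichm\"uller theory}, Comm. Math. Phys. 330 (2014), 887--934.

\bibitem[At]{At} M. Atiyah, {\it On framings of $3$-manifolds}, Topology 29 (1990), 1--7.

\bibitem[BBA]{BBA} S. Baseilhac, F. Ben Aribi, {\it Volume Conjecture and quantum hyperbolic invariants: the figure eight knot complement}, arXiv:2604.16077.

\bibitem[BB]{BB} S. Baseilhac, R. Benedetti, {\it Analytic families of quantum hyperbolic invariants}, Algebr. Geom. Topol. 15 (2015), 1983--2063; arXiv:1212.4261.

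\bibitem[BB1]{BB1} S. Baseilhac, R. Benedetti, {\it Quantum hyperbolic invariants of $3$-manifolds with $PSL(2,\C)$-characters}, Topology 43 (2004), 1373--1423.

\bibitem[BB2]{BB2} S. Baseilhac, R. Benedetti, {\it Classical and quantum dilogarithmic invariants of flat $PSL(2,\C)$-bundles over $3$-manifolds}, Geom. Topol. 9 (2005), 493--569.

\bibitem[BB3]{BB3} S. Baseilhac, R. Benedetti, {\it Non ambiguous structures on $3$-manifolds and quantum symmetry defects}, Quantum Topol. 8 (2017), 749--846.

\bibitem[FK]{FK} L. D. Faddeev, R. M. Kashaev, {\it Quantum dilogarithm}, Modern Phys. Lett. A 9 (1994), 427--434.

\bibitem[GK]{GK} S. Garoufalidis, R. Kashaev, {\it Evaluation of state integrals at rational points}, Commun. Number Theory Phys. 9 (2015), 549--582.

\bibitem[GY]{GY} S. Garoufalidis, T. Yu, {\it A relation between the Baseilhac-Benedetti and the Bonahon-Liu-Wong-Yang invariants}, arXiv:2601.03554.

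\bibitem[I]{I} T. Ishibashi, {\it Cyclic quantum Teichm\"uller theory}, arXiv:2501.02316; {\it Phases in the cyclic quantum dilogarithm}, arXiv:2610.23572.

\bibitem[KSS1]{KSS1} T. Kalelkar, S. Schleimer, H. Segerman, {\it Connecting essential triangulations I: via 2-3 and 0-2 moves}, arXiv:2405.03539.

\bibitem[KSS2]{KSS2} T. Kalelkar, S. Schleimer, H. Segerman, {\it Connecting essential triangulations II: via 2-3 moves only}, arXiv:2407.16509.

\bibitem[K]{K} R. M. Kashaev, {\it Liouville central charge in quantum Teichm\"uller theory}, arXiv:hep-th/9811203.

\bibitem[Ma]{Ma} S. Matveev, {\it Algorithmic topology and classification of $3$-manifolds}, 2nd ed., Springer, 2007.

\bibitem[MS1]{MS1} C. McPhail-Snyder, {\it A quantization of the $SL_2(\C)$ Chern-Simons invariant of tangle exteriors}, arXiv:2509.02365.

\bibitem[MS2]{MS2} C. McPhail-Snyder, {\it A lift of Baxter's cyclic summation identity with applications to quantum topology}, arXiv:2611.16987.

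\bibitem[MSR]{MSR} C. McPhail-Snyder, N. Reshetikhin, preprint on holonomy $R$-matrices, arXiv:2509.02354.

\bibitem[N1]{N1} W. D. Neumann, {\it Combinatorics of triangulations and the Chern-Simons invariant for hyperbolic $3$-manifolds}, in Topology '90, de Gruyter, 1992, 243--271.

\bibitem[N2]{N2} W. D. Neumann, {\it Extended Bloch group and the Cheeger-Chern-Simons class}, Geom. Topol. 8 (2004), 413--474.

\end{thebibliography}

\end{document}
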